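\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OL}{\mathcal{O}_{\mathsf{L}}}
\newcommand{\OR}{\mathcal{O}_{\mathsf{R}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\adj}{adj}

\title[Rational Combinations of Weighted Stack Machines]{Deciding Equivalence of Rational Combinations of Weighted Stack Machines}
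\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equivalence of pushdown automata with weights in a field contains the
multiplicity equivalence problem for context-free grammars, whose decidability is a
long-standing question. We prove decidability for a class that is closed
under sum, product and star, and that contains all weighted visibly pushdown
automata at once, whatever their partitions of the alphabet. Its building blocks are
stack automata whose stack height is steered by a finite automaton, each by its own,
and nondeterministic counter automata. Over every field, two inequivalent expressions
in these blocks differ on a word whose length is bounded by a computable function of
their sizes. The proof pumps with coefficients in a Malcev--Neumann skew field and
concludes by a rank argument. The problem for arbitrary grammars remains open.
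\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about any kind of machine is whether one can decide that
two machines behave alike. For finite state machines the answer is positive, both with
Boolean weights and with weights in a field~\cite{Sch}. Goncharov, Milius and
Silva~\cite{GMS} treat these and many other machines as $\mathbb T$-automata, where
a monad $\mathbb T$ describes the computational effect. They show that a stack
combined with Boolean nondeterminism makes language equivalence $\Pi^0_1$-complete,
and they ask for further effects with a decidable equivalence problem. The most
prominent unresolved case combines a stack with weights in a field. It covers
multiplicity equivalence of context-free grammars, equivalence of probabilistic
pushdown automata, and equivalence of unambiguous grammars~\cite{FJKW,BCNSW}.

If two weighted stack automata always push and pop at the same moments, they can be
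compared like tree automata~\cite{KMOWW}. This method is lost when they follow
different disciplines, or when such automata are concatenated or iterated. A word then
has many bracket structures. These cross one another, and their weights may cancel.

In this paper we decide equivalence in the presence of such cancellations. We use two
kinds of building blocks.
\begin{itemize}
\item In a \emph{driven automaton} the stack symbols are chosen nondeterministically,
but a deterministic finite automaton reading the input dictates the changes of the
stack height. Visibly pushdown automata are the simplest example.
\item In a \emph{counter automaton} there is only one stack symbol, but the changes of
the height are chosen nondeterministically.
\end{itemize}
Our main result (Theorem~\ref{thm:main}) says that equivalence is decidable for
arbitrary rational expressions over these blocks, over every computable field. Every
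block may have its own driver. The main points are that the drivers may differ and
that the class is closed under product and star. Counters are included because the
same argument accommodates them.

The proof studies the least word $w$ on which the difference $f$ of two expressions
is nonzero. If a word $z$ occurs often in $w$, then the matrix of the values $f(uzv)$,
indexed by $u$ and $v$, has a large triangular submatrix. This submatrix survives if we
add to $z$ a combination of smaller words, even with coefficients that are
noncommutative series acting on $u$ and $v$ (Section~\ref{sec:pumps}). For suitable
$z$ we choose the combination so that it cancels the runs in which a single block
reads all of $z$, up to a remainder of small rank (Sections~\ref{sec:driven}
and~\ref{sec:counter}). The other runs have small rank anyway. Hence no suitable $z$
occurs often in $w$, and this bounds the length of $w$ (Section~\ref{sec:final}).

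We do not settle the problem for unrestricted stack automata, in which both the
symbols and the height are nondeterministic.

\medskip\noindent
\textbf{Related work.}
The closest result is that of Kiefer et al.~\cite{KMOWW}, who decide equivalence of
weighted visibly pushdown automata~\cite{AM} over one common partition of the alphabet.
Mathew et al.~\cite{MPSS} decide it for weighted one-counter automata whose counter is
updated deterministically, and propose to study the analogous restriction on
stacks. Steering a stack by a finite transducer goes back to Caucal~\cite{Cau};
see also~\cite{KMW,NS}. S\'enizergues' theorem on deterministic pushdown
automata~\cite{Sen} is incomparable with ours. It allows the height changes to depend
on the stack content, but it does not cover multiplicities, products or stars. For the
general problem and its difficulties see~\cite{FJKW,BCNSW,Mak}.

Several ingredients are borrowed. Harju and Karhum\"aki~\cite{HK} used Malcev--Neumann
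fields to decide equivalence of multitape automata. Linear dependence with
series as coefficients, along a run whose stack grows, is central
in~\cite{Sen}; see also~\cite{Jan}. Rank arguments with Hankel matrices are
classical~\cite{BR}. The count of factors in Section~\ref{sec:final} is the one behind
Bergman's gap theorem~\cite{KL}, and Lemma~\ref{lem:integral} uses the Wiener--Hopf
factorization known from random walks.

\section{Weighted Stack Automata and Expressions}\label{sec:model}

We fix a finite alphabet $A$ and a field $K$. A \emph{series} is a map
$g\colon A^*\to K$, also written $\sum_w g(w)\,w$. Series form a $K$-algebra under the
Cauchy product. A series $g$ is \emph{proper} if $g(\eps)=0$, and then
$g^*=\sum_{n\ge0}g^n$ is defined.

\begin{definition}[Stack automaton]
A \emph{stack automaton} has a finite set $Q$ of states, a finite stack alphabet
$\Gamma$, and finitely many transitions $(p,a,o,q)$, each with a weight in $K$. Here
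$p,q\in Q$, $a\in A$, and $o$ is $\mathit{push}_\gamma$, $\mathit{pop}_\gamma$ or
$\mathit{skip}$, with $\gamma\in\Gamma$. The operation $\mathit{pop}_\gamma$ requires
$\gamma$ on top of the stack. A run takes one transition per letter, and its weight is
the product of their weights. The \emph{series of the automaton} are the $W_{pq}$, where
$W_{pq}(w)$ is the total weight of the runs on $w$ from state $p$ with empty stack to
state $q$ with empty stack.
\end{definition}

In the terminology of~\cite{GMS}, the effect of such an automaton is the tensor product
of the stack monad with the semimodule monad of $K$.

\begin{definition}[Driven automaton, Counter automaton]
A \emph{driver} is a finite set $P$ with a right action of $A^*$ and a map
$h\colon P\times A\to\{-1,0,1\}$. A stack automaton is \emph{driven} by it if there is a
map $\pi\colon Q\to P$ such that, for every transition $(p,a,o,q)$, we have
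$\pi(q)=\pi(p)\cdot a$ and $o$ changes the stack height by $h(\pi(p),a)$. We say that
$q$ \emph{lies over} $\pi(q)$. A \emph{counter automaton} is a stack automaton with
$|\Gamma|=1$.
\end{definition}

\begin{definition}[Expression]
An \emph{atom} is a series $W_{pq}$ of a driven automaton or of a counter automaton.
\emph{Expressions} are built from atoms by scalar multiples, sums, products, and stars
of proper series. The \emph{size} of an expression is its number of atoms and
operators plus the total number of states of its automata and drivers.
\end{definition}

Every letter is an atom, and so is the constant $1$. A driver with one state is a
partition of $A$ into calls, returns and internal letters, as in visibly pushdown
automata.

\begin{example}
Let $D$ be the characteristic series of the Dyck language in which $a$ opens and $b$
closes, and let $\bar D$ be obtained by exchanging $a$ and $b$. Then
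\[
(Db)^*\,D\,(aD)^*=(\bar Da)^*\,\bar D\,(b\bar D)^*,
\]
because both sides equal $(a+b)^*$. The two sides bracket a word in incompatible ways.
\end{example}

\begin{remark}\label{rem:features}
Expressions also capture tests for the empty stack, returns on the empty stack, and
acceptance with a nonempty stack. Indeed, a run of such a machine is a sequence of
pieces of three kinds: a transition that keeps the stack empty, a push that is never
undone, and a push together with everything up to the matching pop. The interior of a
piece of the last kind is described by an atom. A finite automaton can chain the
pieces, remembering the state and whether the stack is empty. So every weighted
visibly pushdown automaton and every weighted real-time one-counter automaton is
effectively equivalent to an expression.
\end{remark}

The following theorem is our main result. Its proof is completed in
Section~\ref{sec:final}.

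\begin{theorem}\label{thm:main}
There is a computable function $N$ with the following property. Over any field, if an
expression of size $s$ over the alphabet $A$ denotes a nonzero series $f$, then
$f(w)\ne0$ for some word $w$ of length at most $N(|A|,s)$.
\end{theorem}

\begin{corollary}
Equivalence of expressions is decidable over every computable field. In particular,
the following are decidable.
\begin{enumerate}
\item Equivalence of visibly pushdown automata with rational weights or probabilities,
over arbitrary and possibly different partitions of the alphabet.
\item Multiplicity equivalence of regular expressions whose atoms are nondeterministic
visibly pushdown automata over arbitrary partitions, or real-time one-counter automata.
Stars are applied only to subexpressions that reject the empty word.
\item Language equivalence of such regular expressions when they are unambiguous.
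\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the difference of the two expressions, and compute its
coefficients up to length $N$. For the special cases take $K=\mathbb Q$ and use
Remark~\ref{rem:features}.
\end{proof}

\begin{remark}
Any stack automaton becomes driven if each letter is annotated with the height change it
causes. By the Greibach normal form~\cite{SS}, every proper algebraic series is a series of
a stack automaton. So adding one operation to our expressions, the renaming of letters,
would give the general problem.
\end{remark}

We shall work with a normal form. Taking disjoint unions of automata and of drivers, we
may assume that all atoms come from one driven automaton and one counter automaton. Let
$Y$ be the family of the proper parts $W_{pq}-W_{pq}(\eps)$ of their series. Regard
the members of $Y$ as letters, apply the Kleene--Sch\"utzenberger theorem~\cite{BR}, and
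substitute back. This gives
\begin{equation}\label{eq:nf}
f=\lambda\Bigl(1-\sum_{y\in Y}y\,C_y\Bigr)^{-1}\mu,
\qquad \lambda\in K^{1\times n},\quad C_y\in K^{n\times n},\quad \mu\in K^{n\times1},
\end{equation}
where $n$ is bounded in the size of the expression. Here and below, \emph{bounded in}
some parameters means at most a computable function of them. Such bounds never depend
on $K$ or on the weights.

\section{Pumping with Noncommutative Coefficients}\label{sec:pumps}

Let $F$ be the free group on $A$. The \emph{degree} of an element of $F\times F$ is the
sum of all exponents in both components. The group $F$ has a total order that is invariant under
left and right multiplication. Order $F\times F$ first by degree and then
lexicographically; this order is again invariant on both sides. By the Malcev--Neumann
theorem~\cite{Neu}, the formal sums over $F\times F$ with coefficients in $K$ and
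well-ordered support form a skew field $\UU$.

For $\Phi\in\UU$ let $\deg\Phi$ be the least degree in its support, with
$\deg0=\infty$. The degree is additive on products, and every sequence whose degrees
tend to infinity has a sum. The elements supported on $F\times1$ and on $1\times F$ form
skew subfields $\DD_\sL$ and $\DD_\sR$, which commute with each other. Their elements of degree
at least $0$ form rings $\OL$ and $\OR$. Let $\Lambda$ be the ring generated by these two.

The \emph{rank} $\rk\Phi$ is the least $r$ such that $\Phi=\sum_{i\le r}a_ib_i$ with
$a_i\in\DD_\sL$ and $b_i\in\DD_\sR$, or $\infty$ if there is none. Rank is subadditive
and submultiplicative. Every finite matrix of coefficients $(\Phi(g_i,g'_j))_{i,j}$ has
rank at most $\rk\Phi$.

Write $\tilde v$ for the reversal of a word $v$. For a series $g$ and a word $z$ define
\[
g^\sL=\sum_u g(u)\,(u,1),\qquad
g^\sR=\sum_v g(v)\,(1,\tilde v),\qquad
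g\at z=\sum_{u,v}g(uzv)\,(u,\tilde v).
\]
Then $g^\sL\in\OL$, $g^\sR\in\OR$ and $g\at z\in\UU$. Multiplying $g\at z$ on the left
extends the pair $u,v$ at its outer ends. Multiplying on the right extends it at the
ends adjacent to $z$.

Our basic tool is linear dependence with coefficients of nonnegative degree. Let
$[m]=\{1,\dots,m\}$. For matrices or words $M_1,\dots,M_m$ and $S\subseteq[m]$, let $M_S$ be
the product of the $M_j$ with $j\in S$, in increasing order of $j$.

\begin{lemma}\label{lem:delete}
Let $\cO$ be $\OL$, $\OR$ or $K$, let $M_1,\dots,M_m\in\cO^{m\times m}$, and let
$\beta\in\cO^m$. Then there are $c_S\in\cO$ with
\[
M_{[m]}\,\beta=\sum_{S\subsetneq[m]}M_S\,\beta\,c_S .
\]
In particular, if all $M_j$ equal $M$, then $M^m\beta=\sum_{j<m}M^j\beta c_j$ with
$c_j\in\cO$.
\end{lemma}

\begin{proof}
The degree of a vector is the least degree of its entries. We construct vectors
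$\beta_0=\beta,\beta_1,\dots,\beta_m$ of nondecreasing degree. Each $\beta_j$ will be
$M_{m-j+1}\cdots M_m\beta$ plus a right $\cO$-linear combination of vectors $M_S\beta$
with $S\subsetneq\{m-j+1,\dots,m\}$. If $\beta_j\neq0$, we fix a coordinate $i_j$ at
which it attains its degree, and $\beta_j$ will vanish at $i_0,\dots,i_{j-1}$.

Given $\beta_j$, let $\gamma=M_{m-j}\beta_j$, so that $\deg\gamma\ge\deg\beta_j$. If
$\beta_j=0$, put $\beta_{j+1}=\gamma=0$. Otherwise, for $l=0,\dots,j$ in turn, replace
$\gamma$ by $\gamma-\beta_lc$, where $c=(\beta_l)_{i_l}^{-1}\gamma_{i_l}$. We have
$c\in\cO$ because $\deg\beta_l\le\deg\beta_j\le\deg\gamma$. The step clears coordinate
$i_l$, leaves the coordinates $i_0,\dots,i_{l-1}$ at zero, and does not lower the degree.
Let $\beta_{j+1}$ be the result.

Either some earlier $\beta_j$ is zero or $\beta_m$ vanishes at $m$ distinct coordinates.
In both cases $\beta_m=0$, which is the claim.
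\end{proof}

\begin{definition}[Pump]
A \emph{pump} is a finite list $\cD$ of pairs $(z,c)$, where $z$ is a word and $c$ is a
product of an element of $\OL$ and an element of $\OR$. For a series $g$ we put
\[
g\at\cD=\sum_{(z,c)\in\cD}g\at z\,c.
\]
The pump is \emph{led by} $z_0$ if one of its pairs is $(z_0,1)$ and every other pair
$(z,c)$ satisfies one of two conditions: either $|z|<|z_0|$, or $|z|=|z_0|$, the word $z$
precedes $z_0$ lexicographically, and $c\in K$.
\end{definition}

\begin{lemma}\label{lem:rank}
Let $f\neq0$, and let $w$ be the lexicographically least among the shortest words with
$f(w)\ne0$. If a pump $\cD$ is led by $z_0$, then $z_0$ occurs at most $\rk f\at\cD$
times in $w$.
\end{lemma}

\begin{proof}
Let $w=u_iz_0v_i$ for $i=1,\dots,r$, with $|u_1|<\dots<|u_r|$. For $i\le j$ consider the
coefficient of $f\at\cD$ at $(u_i,\tilde v_j)$. This position has degree at most
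$|w|-|z_0|$, with equality only if $i=j$. Since $\deg(f\at z\,c)\ge|w|-|z|$, the pairs
with $|z|<|z_0|$ contribute nothing. A pair with $|z|=|z_0|$ contributes
$c\,f(u_izv_j)$. By the choice of $w$, this is zero unless $i=j$ and $z=z_0$. So the
$r\times r$ matrix of coefficients is triangular with diagonal entries $f(w)\neq0$.
\end{proof}

The rank can be estimated atom by atom. This is the reason why products and stars cause
no difficulty.

\begin{lemma}\label{lem:atoms}
Let $f$ be as in~\eqref{eq:nf}, and let $\cD$ be a pump whose words are nonempty and of
length at most $\ell$. Then
\[
\rk f\at\cD\le n^2\sum_{y\in Y}\rk y\at\cD+n\,\ell\,|\cD|.
\]
\end{lemma}

\begin{proof}
Expanding~\eqref{eq:nf} writes $f(uzv)$ as a sum over the factorizations of $uzv$ into
nonempty factors, with an index in $[n]$ attached to each cut. Either one factor contains
the displayed occurrence of $z$, or some cut lies strictly inside it.

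Put $\alpha=\lambda(1-\sum yC_y)^{-1}$ and $\xi=(1-\sum yC_y)^{-1}\mu$. The factorizations
of the first kind contribute
\[
\sum_{y\in Y}\sum_{i,j}(C_y)_{ij}\,\alpha_i^\sL\,\xi_j^\sR\;y\at z
\]
to $f\at z$. Group those of the second kind by the leftmost cut inside $z$ and by its
index. Each group contributes a series in $u$ times a series in $v$, so together they have
rank at most $n|z|$. Now multiply by $c$ and sum over $(z,c)\in\cD$.
\end{proof}

\section{Pumping Driven Stacks}\label{sec:driven}

Let the driven automaton have state set $Q$ and driver $(P,h)$, and put $m=|Q|^2$. We
know neither the stack nor the state of the driver with which a run enters a given
factor. We therefore follow all states of the driver simultaneously.

Let $e$ be a nonempty word, and let $(s_1,\dots,s_r)$ enumerate the set $P\cdot e$
without repetitions. Consider the graph with vertex set $P^r$ and edges
\[
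(p_1,\dots,p_r)\xrightarrow{\ a\ }(p_1\cdot a,\dots,p_r\cdot a).
\]
We let a path also stand for the word it spells. A \emph{cycle} is a nonempty closed
path. For a path $x$, let $h_i(x)$ be the sum of the values $h(p_i,a)$ over its edges. The
path is \emph{$i$-rising} if $h_i\ge0$ on all its prefixes, \emph{$i$-falling} if $h_i\le0$
on all its suffixes, and \emph{$i$-level} if it is both.

Let $z$ be a word that begins with $e$. A run on $uzv$ is \emph{on track $i$} if its state
after $ue$ lies over $s_i$. Every run is on exactly one track, and from that moment its
height changes are given by $h_i$. For a series $W$ of the automaton we thus have
$W\at z=\sum_iW\at z_i$, where $W\at z_i$ counts only the runs on track $i$.

\begin{definition}[Frame]\label{def:frame}
A \emph{frame} consists of $e$, an enumeration $(s_1,\dots,s_r)$ of $P\cdot e$, a path
$\zeta^-\kappa\,\zeta^+$ starting at this vertex, and pairwise non-overlapping subpaths,
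one for each track $i$. These subpaths are called \emph{stations}. The station of $i$ is
of one of three kinds.
\begin{description}
\item[Level] It lies in $\zeta^+$ and is a product $b_1\cdots b_m$ of $i$-level cycles.
\item[Up] It lies in $\zeta^+$ and is $b_1\cdots b_m\,b$, where the $b_j$ are $i$-rising
cycles, $b$ is $i$-rising, and $h_i(b)$ is at least the length of the part of $\zeta^+$
after the station.
\item[Down] It lies in $\zeta^-$ and is $b\,b_m\cdots b_1$, where the $b_j$ are $i$-falling
cycles, $b$ is $i$-falling, and $-h_i(b)$ is at least the length of the part of
$e\zeta^-$ before the station.
\end{description}
We call $\kappa$ the \emph{core} and $e\zeta^-\kappa\,\zeta^+$ the \emph{word} of the frame.
\end{definition}

\begin{proposition}\label{prop:driven}
For every frame there are pumps $\cD^-$ and $\cD^+$, led by $e\zeta^-$ and $\zeta^+$, with
at most $2^{mr}$ pairs each, such that the following hold.
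\begin{enumerate}
\item Their coefficients lie in $\OL$ and $\OR$, respectively, and their non-leading words
arise from $e\zeta^-$ and $\zeta^+$ by deleting at least one of the cycles $b_j$.
\item For every series $W$ of the driven automaton and every path $x$ with the same ends
as the core,
\[
\sum_{(z^-,c^-)\in\cD^-}\ \sum_{(z^+,c^+)\in\cD^+}W\at{z^-x\,z^+}\,c^-c^+=0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We build $\cD^+$ by passing through $\zeta^+$ from right to left, starting with the single
pair $(\eps,1)$. At each stage we have a pump $\cD$ led by a suffix of $\zeta^+$, and
\begin{equation}\label{eq:inv}
\sum_{(z,c)\in\cD}W\at{e\,x\,z}_i\;c=0
\end{equation}
for every track $i$ whose station lies in this suffix, every $W$, and every path $x$
from $(s_1,\dots,s_r)$ to the start of the suffix.

An edge outside the stations is simply prepended to all words. Now consider a station
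$b_1\cdots b_mb$, where $b$ is empty for the level kind. We replace every pair $(z,c)$
by the pairs
\[
(b_{[m]}\,b\,z,\ c)\qquad\text{and}\qquad(b_S\,b\,z,\ -c\,c_S)\quad\text{for }S\subsetneq[m].
\]
For any choice of $c_S\in\OR$, equation~\eqref{eq:inv} persists for the tracks treated
before, since $x\,b_S\,b$ is again a path. It remains to choose the $c_S$ for the track $i$
of this station. Let $s$ be the $i$-th coordinate of the vertex at which the station starts.

\emph{Level station.} From a state over $s$, a run on $b_j$ does not touch the stack it
finds, restores the height, and ends over $s$. So $b_j$ acts on the states over $s$ by a
matrix $T_j$ over $K$, which we pad with zeros to size $|Q|\times|Q|$. Apply
Lemma~\ref{lem:delete} over $K$ to the identity matrix, viewed as a vector of dimension $m$.
It gives $T_{[m]}=\sum_{S\subsetneq[m]}T_Sc_S$, and these scalars $c_S$ do the job.

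\emph{Up station.} Let $z$ be any $i$-rising path that starts where the station starts.
Define a column $H(z)\in\OR^m$, indexed by pairs of states, by
\[
H(z)_{pq}=\Bigl(\sum_vW_{pq}(zv)\,v\Bigr)^{\!\sR}
\]
if $p$ lies over $s$, and $H(z)_{pq}=0$ otherwise. We claim that
\begin{equation}\label{eq:H}
W\at{e\,x\,z}_i=\Xi_x\,H(z)\qquad\text{and}\qquad H(b_j\,z)=M_j\,H(z),
\end{equation}
where the row $\Xi_x$ over $\UU$ and the matrix $M_j$ over $\OR$ do not depend on $z$.

For the first equation take a run on $uexzv$ on track $i$. Cut it after $uex$, where it has
some state $p$ and stack $\sigma$. Cut it again just before the first later transition that
pops a symbol of $\sigma$, or at the end if there is none. As $z$ is $i$-rising, the second
cut splits $v$ as $v_1v_2$. The middle part does not touch $\sigma$, so it is a run on
$zv_1$ counted by some $W_{pq}$. The two outer parts are a run on $uex$ on track $i$ that
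ends in $(p,\sigma)$, and a run on $v_2$ from $(q,\sigma)$ that is empty or begins with a pop.
This decomposition is a bijection. Let the $(p,q)$-entry of $\Xi_x$ be the sum of the
elements $(u,\tilde v_2)$, weighted by the outer parts. The equation then follows from
$(u,\widetilde{v_1v_2})=(u,\tilde v_2)(1,\tilde v_1)$. The second equation is proved in the
same way, with $b_j$ in place of $uex$; here we use that $b_j$ is a cycle.

For every $(z,c)\in\cD$ the path $bz$ is $i$-rising, because $h_i(b)\ge|z|$. Apply
Lemma~\ref{lem:delete} to the matrices $M_j$ and the vector
$\beta=\sum_{(z,c)\in\cD}H(bz)\,c$. By~\eqref{eq:H}, the left-hand side of~\eqref{eq:inv}
for the new pump is
\[
\Xi_x\Bigl(M_{[m]}\beta-\sum_{S\subsetneq[m]}M_S\,\beta\,c_S\Bigr)=0 .
\]

The pump $\cD^-$ is built in the mirror image of this construction. We start with $(e,1)$,
pass through $\zeta^-$ from left to right, and maintain $\sum_{(z,c)}W\at{z\,x}_i\,c=0$ for
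the tracks already treated and all words $x$. At a down station of track $i$, let $z$ be a word
of the current pump followed by $b$ and some of the $b_j$. By the bound on $h_i(b)$, a run
on track $i$ attains its least height over $z$ at the end of $z$. Cut the run there, and just
after the last earlier push that reaches this height, or at the beginning if there is none.
Let $G(z)_{pq}=g^\sL$, where $g(u)$ is the weight of the runs on $uz$ on track $i$ from $p$
with empty stack to $q$ with empty stack. As before,
\[
W\at{z\,x}_i=\Xi_x\,G(z)\qquad\text{and}\qquad G(z\,b_j)=M_j\,G(z),
\]
now with $M_j$ over $\OL$, and Lemma~\ref{lem:delete} supplies the $c_S\in\OL$.

Each station multiplies the number of pairs by $2^m$. Finally, $c^-$ and $c^+$ commute. So
in~(2) the part of the sum that belongs to track $i$ vanishes by the invariant of $\cD^+$ or of
$\cD^-$, according to where the station of $i$ lies.
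\end{proof}

\section{Pumping Counters}\label{sec:counter}

Proposition~\ref{prop:driven} leaves us free to pump inside the core, and we use this
freedom for the counter automaton. Let it have $k$ states. For a letter $a$ let
$M_a\in K[t^{\pm1}]^{k\times k}$ be its matrix of transition weights, where a push is marked
by $t$ and a pop by $t^{-1}$. Extend this multiplicatively to words. If $i\ge|x|$, then the
weight of the runs on $x$ from $(p,i)$ to $(q,i+s)$ is the coefficient of $t^s$ in
$(M_x)_{pq}$.

The matrices $M_x$ with $|x|\le j$ lie in a $K$-vector space of dimension $k^2(2j+1)$. A
core with many different factors therefore yields a linear relation over $K$. A periodic core
has too few factors, and it needs two algebraic lemmas. All indeterminates below are central.

\begin{lemma}\label{lem:res}
Let $\cO$ be $\OL$ or $\OR$, let $\chi\in\cO[t]$ be monic of degree $m$, and let
$V=1+\nu_1t+\dots+\nu_nt^n$ with indeterminates $\nu_j$. Then there are
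$q\in\cO[\nu_1,\dots,\nu_n]$ with constant term $1$ and
$\sigma,\rho\in\cO[\nu_1,\dots,\nu_n,t]$ such that
\[
q=V\sigma+\chi\rho .
\]
The degrees of $q$, $\sigma$ and $\rho$ are bounded in $m$ and $n$.
\end{lemma}

\begin{proof}
We first treat $V=\prod_{j\le n}(1-\eta_jt)$ with indeterminates $\eta_j$. The quotient
$\cO[t]/\chi\cO[t]$ is the right module $\cO^m$, on which $t$ acts by a matrix $B$. Let
$\beta_0$ be the class of $1$.

Suppose that $\beta_{j-1}\in\cO^m[\eta_1,\dots,\eta_{j-1}]$ has been constructed and has bounded
degree. Stack its coefficients into one column, of dimension $l$ say, on which $B$ acts
blockwise. Lemma~\ref{lem:delete} gives $c_i\in\cO$ with
$B^l\beta_{j-1}=\sum_{i<l}B^i\beta_{j-1}c_i$. For $q_j=1-\sum_{i<l}c_i\eta_j^{l-i}$ we obtain
\[
\beta_{j-1}q_j=(1-\eta_j^lB^l)\beta_{j-1}-\sum_{i<l}\eta_j^{l-i}(1-\eta_j^iB^i)\beta_{j-1}c_i .
\]
The right-hand side is $(1-\eta_jB)\beta_j$ for some $\beta_j$ of bounded degree. Hence
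$\beta_0\,q_1\cdots q_n=\prod_j(1-\eta_jB)\,\beta_n$. Lifting this to $\cO[\eta_1,\dots,\eta_n,t]$ gives
$q=V\sigma+\chi\rho$ with $q=q_1\cdots q_n$ and bounded degrees.

The coefficients $\nu_j$ of $V$ are, up to sign, the elementary symmetric polynomials, so they
are algebraically independent. The ring $K[\eta_1,\dots,\eta_n]$ is a free module over
$K[\nu_1,\dots,\nu_n]$, with a basis of monomials that contains $1$. Take the coordinate at
$1$ in our equation. This map is linear over the $\nu_j$ and respects the grading, so it yields
the claim.
\end{proof}

The \emph{size} of an element of $\Lambda[t^{\pm1}]$ is the least $s$ such that it is a sum of at
most $s$ terms $t^iab$ with $|i|\le s$, $a\in\OL$ and $b\in\OR$.

\begin{lemma}\label{lem:integral}
From $k,l,m\ge1$ one can compute a number $d(k,l,m)$ with the following property. Let
$\chi_\sL\in\OL[t^{-1}]$ and $\chi_\sR\in\OR[t]$ be monic of degree $m$ in $t^{-1}$ and in $t$,
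respectively. Let $T\in K[t^{\pm1}]^{k\times k}$ have all its exponents between $-l$ and $l$. Then
for $d=d(k,l,m)$ there are $c_0,\dots,c_{d-1}\in\Lambda$ such that every entry of
\[
T^d+\sum_{i<d}T^ic_i
\]
has the form $\chi_\sL\theta+\chi_\sR\theta'$ with $\theta,\theta'\in\Lambda[t^{\pm1}]$. The
sizes of the $c_i$, $\theta$ and $\theta'$ are bounded in $k,l,m$.
\end{lemma}

\begin{proof}
Let $n=kl$ and $\Delta=\det(1-\tau T)$. Then $t^n\Delta$ is a polynomial in $t$ over $K[[\tau]]$, of
degree at most $2n$, and it is congruent to $t^n$ modulo $\tau$. By Hensel's lemma it is the
product of a monic polynomial of degree $n$ congruent to $t^n$ and a polynomial of degree at most
$n$ congruent to $1$. Hence
\[
\Delta=u\,V_-V_+,\qquad V_\pm=1+\sum_{j=1}^n\nu_j^\pm t^{\pm j},
\]
with $u\in1+\tau K[[\tau]]$ and $\nu_j^\pm\in\tau K[[\tau]]$. Substitute these coefficients into
Lemma~\ref{lem:res}, once for $t^{-1}$ and once for $t$. In $\Lambda[t^{\pm1}][[\tau]]$ we get
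\[
q_\sL=V_-\sigma_\sL+\chi_\sL\rho_\sL,\qquad q_\sR=V_+\sigma_\sR+\chi_\sR\rho_\sR,
\]
where $q_\sL q_\sR=1+\sum_{i\ge1}q_i\tau^i$ with $q_i\in\Lambda$. Elements with subscript $\sL$
commute with elements with subscript $\sR$, and $V_\pm$ are central. Therefore
\begin{align*}
(1-\tau T)^{-1}q_\sL q_\sR={}&u^{-1}\adj(1-\tau T)\,\sigma_\sL\sigma_\sR\\
&+(1-\tau T)^{-1}\bigl(\chi_\sL\rho_\sL q_\sR+\chi_\sR V_-\sigma_\sL\rho_\sR\bigr).
\end{align*}
The adjugate has degree less than $k$ in $\tau$, and $\sigma_\sL,\sigma_\sR$ are polynomials of bounded
degree in the $\nu_j^\pm$. So the first summand is $\sum_{j=1}^d\phi_jE_j$, where
$\phi_j\in K[[\tau]]$, the matrices $E_j$ do not involve $\tau$, and $d$ is computable from $k,l,m$.

Let $\phi_j[i]$ be the coefficient of $\tau^i$ in $\phi_j$. Choose scalars
$\alpha_0,\dots,\alpha_d$, not all zero, with $\sum_i\alpha_i\phi_j[i]=0$ for all $j$. We may assume
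that the last nonzero one is $\alpha_{i_0}=1$. Form the combination of the coefficients of
$\tau^0,\dots,\tau^d$ with these scalars on both sides of the displayed identity. On the right, the first
summand disappears, and every remaining entry has the form $\chi_\sL\theta+\chi_\sR\theta'$. On the
left, the coefficient of $\tau^i$ is $T^i+\sum_{j<i}T^jq_{i-j}$, so we obtain $T^{i_0}$ plus lower
powers of $T$ with coefficients in $\Lambda$. Finally multiply by $T^{d-i_0}$. Only the coefficients
of $\tau^0,\dots,\tau^d$ were used, and their sizes are bounded.
\end{proof}

\begin{definition}[Window]\label{def:window}
A \emph{window} is a frame whose core is of one of two kinds.
\begin{description}
\item[Rich] For some $j$, the core has more than $k^2(2j+1)$ different subpaths of length at most
$j$, all with the same first vertex and the same last vertex.
\item[Periodic] The core is $b^d$ for a cycle $b$, where $d=d(k,|b|,k^2)$.
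\end{description}
\end{definition}

This notion depends only on the driver, on $|Q|$ and on $k$. Given these data, it is decidable
whether a word is the word of some window.

\begin{proposition}\label{prop:window}
Let $f$ be as in~\eqref{eq:nf}, and let $z_0$ be the word of a window. Then there is a pump $\cD$ led by
$z_0$ such that $\rk f\at\cD$ is bounded in $|z_0|$, $|P|$, $|Q|$, $k$ and $n$.
\end{proposition}

\begin{proof}
Let $\ell=|z_0|$, and take $\cD^\pm$ from Proposition~\ref{prop:driven}. We shall choose a pump $\cD^0$
with a bounded number of pairs that is led by the core and whose words are paths with the same ends as
the core. Let $\cD$ consist of all pairs
\[
(z^-x\,z^+,\ c^-c^+c)\qquad\text{with }(z^\pm,c^\pm)\in\cD^\pm\text{ and }(x,c)\in\cD^0.
\]
The non-leading words of $\cD^\pm$ are shorter than the leading ones, so $\cD$ is led by $z_0$. All its
words are nonempty, since they begin with $e$; in particular a series and its proper part take the same
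value on $\cD$. By Proposition~\ref{prop:driven}, $W\at\cD=0$ for every series $W$ of the driven
automaton. By Lemma~\ref{lem:atoms}, it remains to bound $\rk W\at\cD$ for the series $W=W_{p_0q_0}$ of the
counter automaton.

Write $\wt(p,i;z;q,j)$ for the weight of the runs on $z$ from $(p,i)$ to $(q,j)$. Define matrices $L_i$
over $\OL$ and $R_j$ over $\OR$ by
\begin{align*}
L_i[p_0,p]&=\sum_{(z,c)\in\cD^-}\Bigl(\sum_u\wt(p_0,0;uz;p,i)\,u\Bigr)^{\!\sL}c,\\
R_j[q,q_0]&=\sum_{(z,c)\in\cD^+}\Bigl(\sum_v\wt(q,j;zv;q_0,0)\,v\Bigr)^{\!\sR}c.
\end{align*}
Their degrees are at least $i-\ell$ and $j-\ell$, so the sums below converge. Cutting runs at the two ends
of $x$ gives
\[
W\at\cD=\sum_{(x,c)\in\cD^0}\ \sum_{p,q,i,j}\wt(p,i;x;q,j)\,L_i[p_0,p]\,R_j[q,q_0]\,c .
\]
For each pair $(x,c)$, the terms with $i<\ell$ or $j<\ell$ have total rank at most $2k\ell$. In the other terms
the weight is a coefficient of $M_x$. Define right $\Lambda$-linear maps
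$\Xi_{pq}\colon\Lambda[t^{\pm1}]\to\UU$ by
\[
\Xi_{pq}(t^s)=\sum_{i\ge\ell,\ i+s\ge\ell}L_i[p_0,p]\,R_{i+s}[q,q_0].
\]
Up to an error of rank at most $2k\ell\,|\cD^0|$, we then have
\begin{equation}\label{eq:theta}
W\at\cD=\sum_{p,q}\Xi_{pq}(\Theta_{pq}),\qquad\text{where }\Theta=\sum_{(x,c)\in\cD^0}M_x\,c .
\end{equation}

\emph{Rich core.} The matrices of the subpaths in Definition~\ref{def:window} satisfy a nontrivial relation
$\sum_xM_xc_x=0$ over $K$. Let $x_0$ be the lexicographically greatest among the longest $x$ with $c_x\ne0$,
and normalize $c_{x_0}=1$. Write the core as a product of paths $x_1x_0x_2$. Let $\cD^0$ consist of the pairs
$(x_1xx_2,c_x)$ with $c_x\neq0$. Then $\Theta=0$, and $|\cD^0|\le(\ell+1)^2$.

\emph{Periodic core.} Let $i\ge\ell$. In a run on $uz$ from height $0$ to height $i+1$ with $|z|\le\ell$, the
last push from height $0$ happens within $u$. What follows this push is a run from height $0$ to height $i$,
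shifted up by one. View $L_i$ as a column of dimension $k^2$. Then $L_{i+1}=UL_i$ for a matrix $U$ over $\OL$
that does not depend on $i$. Symmetrically, cutting at the first pop to height $0$ gives $R_{i+1}=U'R_i$ for a
matrix $U'$ over $\OR$. Apply Lemma~\ref{lem:delete} to $L_\ell$ and to $R_\ell$, and multiply by powers of $U$
and $U'$. We obtain $\alpha_j\in\OL$ and $\beta_j\in\OR$ such that
\[
L_{i+k^2}=\sum_{j<k^2}L_{i+j}\,\alpha_j,\qquad R_{i+k^2}=\sum_{j<k^2}R_{i+j}\,\beta_j\qquad(i\ge\ell).
\]
Put $\chi_\sL=t^{-k^2}-\sum_jt^{-j}\alpha_j$ and $\chi_\sR=t^{k^2}-\sum_jt^j\beta_j$.

In $\Xi_{pq}(\chi_\sR t^s)$, collect the terms by the index $i$ of $L$. By the recurrence for $R$, the terms with
$i+s\ge\ell$ cancel. At most $|s|$ indices remain, and each contributes rank at most one. So
$\rk\Xi_{pq}(\chi_\sR t^s)\le|s|$. Collecting by the index of $R$ shows likewise that
$\rk\Xi_{pq}(\chi_\sL t^s)\le|s|$.

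Now apply Lemma~\ref{lem:integral} to $T=M_b$. Write each $c_i$ as a sum of boundedly many products of an element
of $\OL$ and an element of $\OR$. Let $\cD^0$ consist of $(b^d,1)$ and of the pairs $(b^i,c)$, where $c$ runs
through these products. Then $\Theta=T^d+\sum_{i<d}T^ic_i$. Its entries are $\chi_\sL\theta+\chi_\sR\theta'$ with
$\theta,\theta'$ of bounded size, so~\eqref{eq:theta} has bounded rank.
\end{proof}

\section{Windows Are Unavoidable}\label{sec:final}

An infinite word is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long
factors. We use two classical facts about infinite words over a finite alphabet. First, for every infinite
word there is a uniformly recurrent one all of whose factors occur in it~\cite{Fur}. Second, an infinite word
that is not eventually periodic has at least $l+1$ factors of length $l$, for every $l$~\cite{MH}.

\begin{lemma}\label{lem:unavoid}
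For every infinite word $\mathbf w$ over $A$ there is a window whose word occurs arbitrarily often in finite
factors of $\mathbf w$.
\end{lemma}

\begin{proof}
We may assume that $\mathbf w$ is uniformly recurrent. Choose a nonempty factor $e$ for which $r=|P\cdot e|$ is
minimal, and write $\mathbf w=ue\,\mathbf w'$. Read $\mathbf w'$ as an infinite path in $P^r$ that starts at an
enumeration of $P\cdot e$. After each prefix $xe$ of $\mathbf w'$, the set of coordinates of the current vertex is
$P\cdot exe$. This set is contained in $P\cdot e$ and has at least $r$ elements. So the vertex again enumerates
$P\cdot e$.

View this path as a word over the set of edges. Let $\omega$ be a uniformly recurrent path all of whose finite
subpaths occur in it. All long factors of $\mathbf w$ contain $e$. Hence $\omega$ has a subpath $\hat e$ that
spells $e$, and $\hat e$ ends at an enumeration of $P\cdot e$. By recurrence, any finitely many subpaths of
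$\omega$ occur disjointly, in any prescribed order, in a longer subpath.

We grow a left part, initially $\hat e$, and a right part, initially any edge of $\omega$. Both remain subpaths
of $\omega$. We treat the tracks $i$ one at a time and distinguish three cases.

Suppose that $h_i$ is unbounded from above on the subpaths of $\omega$. Let $z$ be the current right part, let
every subpath of length $g$ contain $z$, and put $l=m|P|^r$. Take a subpath $x$ with $h_i(x)\ge l+|z|+g$. After
extending $x$ by at most $g$ edges, $xz$ is a subpath and $h_i(x)\ge l+|z|$. For $j=0,\dots,l$, mark the end of the
longest prefix of $x$ on which $h_i$ equals $j$. Every part of $x$ that starts at a mark is $i$-rising. Some $m+1$
marks lie at the same vertex, and they delimit $i$-rising cycles $b_1,\dots,b_m$. The rest $b$ of $x$ after them
satisfies $h_i(b)\ge|z|$. The new right part is $b_1\cdots b_mb\,z$, and it begins with an up station.

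Otherwise, suppose that $h_i$ is unbounded from below. The mirror argument extends the left part $z$ to
$z\,b\,b_m\cdots b_1$, which ends with a down station.

In the remaining case $h_i$ takes only finitely many values on the prefixes of $\omega$. Let $j$ be the least value
taken infinitely often. From some point on, all values are at least $j$, and some vertex is visited infinitely often
with value $j$. So $\omega$ contains $m$ consecutive $i$-level cycles. We extend the right part to the left so that it
begins with them.

It remains to find a core. If $\omega$ is eventually periodic, it contains all powers of some cycle, and hence a
periodic core. Otherwise it has more than $j^2/2$ subpaths of length at most $j$. For large $j$, more than
$k^2(2j+1)$ of them have the same ends, and any subpath that contains these is a rich core.

Take a subpath of $\omega$ that begins with the left part, contains the core, and ends with the right part, the three
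being disjoint. It is a window. It occurs infinitely often in $\omega$, and the finite subpaths of $\omega$ spell
factors of $\mathbf w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bring the expression into the form~\eqref{eq:nf}. Given $|A|$ and the size of the expression, there are only finitely
many possibilities for the driver, for $|Q|$, for $k$ and for $n$, and we can list them. So we may fix these data. Let
$\rho(|z_0|)$ be the computable bound of Proposition~\ref{prop:window}.

Call a word \emph{reducible} if it contains more than $\rho(|z_0|)$ occurrences of the word $z_0$ of some window. This
property is decidable, it depends neither on $K$ nor on the weights, and it passes to extensions of a word. By
Lemma~\ref{lem:unavoid}, every infinite word has a reducible prefix. By K\"onig's lemma, there is an $N$ such that all
words longer than $N$ are reducible. We find one by testing all words of length $1,2,\dots$ in turn.

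Suppose that $f\ne0$, and let $w$ be as in Lemma~\ref{lem:rank}. By that lemma and Proposition~\ref{prop:window}, $w$ is
not reducible. Hence $|w|\le N$.
\end{proof}

\begin{remark}
The bound is independent of the weights. So if the transition weights are left as parameters, the parameter values that
make two expressions equivalent are the common zeros of finitely many polynomials, which can be computed.
\end{remark}

\section{Conclusions and Future Work}

We have shown that field-weighted stack machines with finite-state control of the height, and machines with a single
stack symbol, can be combined by all rational operations without losing decidability of equivalence. The machines need
not agree on when they push and pop.

Three questions remain. First, our bound comes from a compactness argument, and we have no useful estimate of the
complexity. Second, one would like to let a deterministic pushdown automaton act as the driver, in the spirit
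of~\cite{NS,MPSS}. Together with closure under product and star, this would extend S\'enizergues' theorem. Our proof
does not reach this case, because deleting a factor then changes the later height profile. Third, there is the general
problem. Lemmas~\ref{lem:rank} and~\ref{lem:atoms} hold for arbitrary atoms, but we do not know whether the pumps they
require exist when both the stack symbols and the height are nondeterministic.

\end{document}
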